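\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dx}{\,dx}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\mk}{{\bf m}_k}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[Sharp interface limit of a second-order model]
{A short proof of the sharp interface limit of a second-order singular perturbation model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Cicalese, Spadaro and Zeppieri on the
Coleman--Mizel functionals
\[
F^k_\e(u)=\int_I\Big(\frac{W(u)}{\e}-k\,\e\,(u')^2+\e^3(u'')^2\Big)\dx,\qquad u\in W^{2,2}(I).
\]
The theorem says that, for $k$ below the constant $k_0$ of a nonlinear interpolation inequality, these
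functionals are equi-coercive and $\Gamma(L^1)$-converge to $\mk\,\#(S(u))$, where $\mk>0$ is the energy of an
optimal profile. We derive the interpolation inequality from the pigeonhole principle. We then obtain both the
optimal profile and the $\Gamma$-liminf inequality from lower semicontinuity, by placing the origin at a minimum
point of a primitive of $u$. The hypotheses on $W$ and the range of $k$ are those of the original theorem.
\end{abstract}

\maketitle

\noindent{\small{\bf Keywords}: phase transitions, higher-order singular perturbations, optimal profiles,
$\Gamma$-convergence.

\noindent{\it Mathematics Subject Classification}: 49J45, 26D10, 74N20.}

\section{Introduction}

This note concerns the limit as $\e\to0$ of an energy proposed by Coleman and Mizel for materials which form
layered phases (see \cite{CMM}). Given a bounded open interval $I$, a double-well potential $W$ vanishing at
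$\pm1$, and $k>0$, the energy is defined on $L^1(I)$ by
\begin{equation}\label{energy}
F^k_\e(u):=\begin{cases}
\displaystyle\int_I\Big(\frac{W(u)}{\e}-k\,\e\,(u')^2+\e^3(u'')^2\Big)\dx&\text{if }u\in W^{2,2}(I),\\
+\infty&\text{otherwise.}
\end{cases}
\end{equation}

Its first-order counterpart is $\int_I(W(u)/\e+\e(u')^2)\dx$, whose $\Gamma$-limit counts the jumps of a
function with values $\pm1$, by the theorem of Modica and Mortola \cite{MM,M}. A limit of the same form was found for
\eqref{energy} by Fonseca and Mantegazza \cite{FM} when $k=0$, and by Hilhorst, Peletier and Sch\"atzle
\cite{HPS} when $k<0$. For large positive $k$ the negative term prevails and oscillations are favored, as shown
by Mizel, Peletier and Troy \cite{MPT}.

Small positive values of $k$ were treated by Cicalese, Spadaro and Zeppieri \cite{CSZ} and, independently and in
any dimension, by Chermisi, Dal Maso, Fonseca and Leoni \cite{CDFL}. The main result of \cite{CSZ} is the following.
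If $W$ is bounded below by a positive multiple of the squared distance from the wells, then an interpolation inequality
between the three terms of \eqref{energy} holds with some constant $k_0>0$. For every $k<k_0$, sequences with
bounded energy are precompact in $L^1(I)$, and $F^k_\e$ $\Gamma(L^1)$-converges to
\begin{equation}\label{limit}
F^k_0(u):=\begin{cases}\mk\,\#(S(u))&\text{if }u\in BV(I;\{\pm1\}),\\+\infty&\text{otherwise.}\end{cases}
\end{equation}
Here $S(u)$ is the jump set of $u$, and $\mk$ is the positive, attained minimum
\[
\mk=\min\Big\{\int_\R\big(W(f)-k(f')^2+(f'')^2\big)\,dt\colon f\in W^{2,2}_{\rm loc}(\R),\
\lim_{t\to\pm\infty}f(t)=\pm1\Big\}.
\]

Brazke, G\"otzmann and Kn\"upfer \cite{BGK} and Brusca, Donati and Trifone \cite{BDT} have since extended the
convergence result to derivatives of any order. Both papers adapt the interpolation argument of \cite{CSZ}, and take compactness
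from the work of Brusca, Donati and Solci \cite{BDS}, as \cite{CSZ} takes it from \cite{FM}. In all these
papers the lower bound is proved by altering the given sequence so that it meets prescribed boundary conditions.
In \cite{CSZ}, for example, a Gagliardo--Nirenberg inequality is used to find points where $(u_\e,\e u_\e')$ is
close to $(\pm1,0)$, and almost minimizers of two auxiliary problems are attached at these points. The
existence of an optimal profile needs a separate argument, which is completed by an appeal to \cite{FM}.

\medskip

We prove all the statements above without altering the sequence in the lower bound, and with no tools beyond
the basic properties of Sobolev and $BV$ functions of one variable.

The natural attempt is to dilate $u_\e$ by the factor $1/\e$ around a point near a jump, and to pass to the
limit by lower semicontinuity. The difficulty is the choice of the point. If we take an arbitrary zero of
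$u_\e$, the limit may leave a well and return to the same well, and then it is not a competitor for $\mk$. Near an upward
jump we take instead \emph{a minimum point of a primitive of $u_\e$}. The dilated functions then satisfy
\begin{equation}\label{centred}
\int_0^t v(\tau)\,d\tau\ge0\qquad\text{for all $t$ in their domain, positive or negative.}
\end{equation}
This condition passes to the limit, and a function of finite energy on $\R$ which satisfies it must go from
$-1$ to $1$ (Lemma~\ref{l:centred}). The $\Gamma$-liminf inequality follows. The same choice of origin, made
along a minimizing sequence, produces an optimal profile.

The second simplification is in the interpolation inequality (Lemma~\ref{l:interp}). Among three values of an
affine function, two are nearest to the same well. This bounds the slope directly, with no case distinction and
no use of a linear interpolation inequality.

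The remaining ingredients are known, and we include their short proofs. The subdivision in
Proposition~\ref{p:lower} comes from \cite{CSZ}. Retaining a positive multiple of $\int\e(u')^2$, so that
compactness follows from the argument of \cite{MM,M}, is an idea of \cite{CDFL} (see also \cite[Section~3.2]{BGK}).
The cut-off of the profile and the recovery sequence are standard (compare \cite{CSZ,BDT}), as is the use of
translations to restore compactness \cite{L}. Starting from an extremum of a primitive, or of partial sums, is a
classical device, familiar from the cycle lemma \cite{DM}; we are not aware of an earlier use of it for these
functionals. The additional estimates obtained in \cite[Sections~5 and~6]{CSZ} for the quartic potential are
independent of the proof of the main theorem and are not discussed here.

\section{Notation and preliminaries}

Let $\rho(s):=\big||s|-1\big|$ be the distance of $s$ from $\{\pm1\}$; it is a $1$-Lipschitz function. As in
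\cite{CSZ}, we assume that $W\colon\R\to[0,+\infty)$ is continuous, that $W(\pm1)=0$, and that
\begin{itemize}
\item[(w)] $W(s)\ge c\,\rho(s)^2$ for some $c>0$ and all $s\in\R$.
\end{itemize}
Any other pair of wells is reduced to this one by an affine change of $u$.

For an interval $J$, we write $F^k_\e(u,J)$ for the integral in \eqref{energy} taken over $J$, and we set
\[
G_\e(u,J):=\int_J\Big(\frac{W(u)}{\e}+\e(u')^2+\e^3(u'')^2\Big)\dx .
\]
We abbreviate $F:=F^k_1$ and $G:=G_1$. If $v(t)=u(x_0+\sigma\e t)$ with $\sigma\in\{\pm1\}$, then
\begin{equation}\label{scaling}
F(v,J)=F^k_\e(u,x_0+\sigma\e J),\qquad G(v,J)=G_\e(u,x_0+\sigma\e J).
\end{equation}

We use the following textbook facts (see \cite[Chapter~8]{B} and \cite[Chapter~3]{AFP}). On a bounded interval
$J$, a bounded sequence in $W^{2,2}(J)$ has a subsequence converging weakly in $W^{2,2}(J)$ and strongly in
$C^1(\overline J)$, while a bounded sequence in $W^{1,1}(J)$ has a subsequence converging in $L^2(J)$ to a
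function in $BV(J)$. Functions in $W^{1,2}(\R)$ tend to zero at infinity.

\section{Compactness}

We first show that $F^k_\e$ controls $G_\e$, which gives compactness on $I$. We then turn to compactness on the
real line and to the optimal profile.

\subsection{Nonlinear interpolation and compactness}

\begin{lemma}[Nonlinear interpolation]\label{l:interp}
There is $k_0>0$ such that, for every bounded interval $J$ and every $u\in W^{2,2}(J)$,
\begin{equation}\label{interp}
k_0\int_J(u')^2\dx\le\frac1{|J|^2}\int_JW(u)\dx+|J|^2\int_J(u'')^2\dx .
\end{equation}
\end{lemma}

\begin{proof}
By scaling we may take $J=(0,1)$. Fix $x_0\in J$ and let $\ell(x):=u(x_0)+u'(x_0)(x-x_0)$, so that
$|u-\ell|\le\int_0^1|u''|\dx$ on $J$. Two of the three numbers $\ell(x)$, $\ell(x+\frac13)$, $\ell(x+\frac23)$
have a nearest well in common, and they are at least $|u'(x_0)|/3$ apart. Hence
\[
\tfrac13|u'(x_0)|\le\rho(\ell(x))+\rho(\ell(x+\tfrac13))+\rho(\ell(x+\tfrac23)).
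\]
Integrating over $x\in(0,\frac13)$ and using that $\rho$ is $1$-Lipschitz, we get
\[
\tfrac19|u'(x_0)|\le\int_0^1\rho(\ell)\dx\le\int_0^1\big(\rho(u)+|u''|\big)\dx .
\]
By the Cauchy--Schwarz inequality and (w), the square of the right-hand side is at most
$(1+\frac1c)\int_0^1(W(u)+(u'')^2)\dx$. As $x_0$ is arbitrary, \eqref{interp} holds with
$k_0=\frac{c}{81(1+c)}$.
\end{proof}

This particular value plays no further role. \emph{From now on $k_0$ is any constant for which
\eqref{interp} holds, for instance the largest one, and $0<k<k_0$.}

\begin{proposition}\label{p:lower}
There are $L,\theta>0$ such that, for every $\e>0$, every bounded interval $J$ with $|J|\ge L\e$, and every
$u\in W^{2,2}(J)$,
\begin{equation}\label{lower}
F^k_\e(u,J)\ge\theta\,G_\e(u,J)\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{scaling} we may take $\e=1$. Choose a positive integer $L$ with $\kappa:=k_0(1+1/L)^{-2}>k$. Cut $J$ into
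$\lfloor|J|\rfloor$ equal pieces, whose common length lies in $[1,1+1/L]$. Summing \eqref{interp} over the pieces
gives $\kappa\int_J(u')^2\dx\le\int_J(W(u)+(u'')^2)\dx$. Hence, with
$\theta:=\frac{\kappa-k}{\kappa+1}\in(0,1)$,
\[
F(u,J)-\theta\,G(u,J)=(1-\theta)\int_J\big(W(u)-\kappa(u')^2+(u'')^2\big)\dx\ge0.\qedhere
\]
\end{proof}

\begin{proposition}[Compactness]\label{p:compact}
Let $\e_n\to0$ and $\sup_nF^k_{\e_n}(u_n)<+\infty$. Then a subsequence of $(u_n)$ converges in $L^2(I)$, hence in
$L^1(I)$, to some $u\in BV(I;\{\pm1\})$.
\end{proposition}

\begin{proof}
By \eqref{lower} and (w), there is $C$ such that for large $n$
\[
\int_I2\rho(u_n)|u_n'|\dx\le\int_I\Big(\frac{\rho(u_n)^2}{\e_n}+\e_n(u_n')^2\Big)\dx\le C .
\]
In particular $\rho(u_n)\to0$ in $L^2(I)$. Let $\Psi(s):=s(2-|s|)$ for $|s|\le1$ and $\Psi(s):=\sgn s$ for
$|s|>1$. Then $\Psi\in C^1(\R)$, $|\Psi|\le1$ and $|\Psi'|\le2\rho$. So $\Psi(u_n)$ is bounded in $W^{1,1}(I)$,
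and a subsequence converges in $L^2(I)$ to some $u\in BV(I)$. Since $|\Psi(s)-s|\le\rho(s)$, along this
subsequence $u_n\to u$ in $L^2(I)$ as well, and $\rho(u)=0$ a.e.
\end{proof}

\subsection{Optimal profile problem}

For $f\in W^{2,2}_{\rm loc}(\R)$ we put $F(f,\R):=\lim_{T\to+\infty}F(f,(-T,T))$. This is an absolutely
convergent integral if $G(f,\R)<+\infty$, and otherwise it equals $+\infty$ by \eqref{lower}. Applying \eqref{lower} to
$(-S,S)$, and to $(-S,-T)$ and $(T,S)$, and letting $S\to+\infty$, we find
\begin{equation}\label{line}
\theta\,G(f,\R)\le F(f,\R),\qquad F(f,(-T,T))\le F(f,\R)\quad\text{for all }T>0 .
\end{equation}
We define
\[
\PP:=\Big\{f\in W^{2,2}_{\rm loc}(\R)\colon\lim_{t\to\pm\infty}f(t)=\pm1\Big\},\qquad
\mk:=\inf_{f\in\PP}F(f,\R)\in[0,+\infty).
\]
A function $v$ on an interval containing $0$ is called \emph{centred} if it satisfies \eqref{centred}, that is,
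if its primitives attain their minimum at $0$. The next lemma is the key step.

\begin{lemma}[Limits of centred functions]\label{l:centred}
Let $R_n\to+\infty$, and let $v_n\in W^{2,2}(-R_n,R_n)$ be centred, with $\sup_nG(v_n,(-R_n,R_n))<+\infty$. Then
there is $f\in\PP$ such that, along a subsequence,
\begin{equation}\label{lsc}
F(f,(-T,T))\le\liminf_{n\to\infty}F(v_n,(-T,T))\qquad\text{for all }T>0 .
\end{equation}
\end{lemma}

\begin{proof}
Since $|v_n|\le1+\rho(v_n)$, by (w) the sequence is bounded in $W^{2,2}(-T,T)$ for each $T$. A diagonal
subsequence converges to some $f$, weakly in $W^{2,2}$ and strongly in $C^1$ on every bounded interval. On such an
interval the integrals of $W(v_n)$ and $(v_n')^2$ converge, and that of $(v_n'')^2$ is lower semicontinuous.
This gives \eqref{lsc} and $G(f,\R)<+\infty$. Moreover $f$ is centred, by locally uniform convergence.

From $G(f,\R)<+\infty$ and (w) we get $\rho(f)\in W^{1,2}(\R)$, so $\rho(f(t))\to0$ as $|t|\to\infty$. Being
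continuous, $f$ has limits $f(+\infty)$ and $f(-\infty)$, each equal to $1$ or $-1$. Now
\[
f(\pm\infty)=\lim_{t\to\pm\infty}\frac1t\int_0^tf(\tau)\,d\tau ,
\]
and the integral is nonnegative. Thus $f(+\infty)\ge0\ge f(-\infty)$, and so $f\in\PP$.
\end{proof}

\begin{proposition}[Existence of an optimal profile]\label{p:profile}
The infimum $\mk$ is positive and is attained at some $f\in\PP$, with $f-\sgn\in L^2(\R)$. Moreover, there are
$f_T\in\PP$, $T>1$, such that
\begin{equation}\label{cutoff}
f_T(t)=\sgn t\ \text{ for }|t|\ge T,\qquad|f_T-\sgn|\le|f-\sgn|,\qquad\lim_{T\to+\infty}F(f_T,\R)=\mk .
\end{equation}
In particular, $\mk$ is also the infimum of $F(\cdot,\R)$ over the profiles which equal $\sgn$ outside a bounded set.
\end{proposition}

\begin{proof}
Let $(v_n)\subset\PP$ be a minimizing sequence. A primitive of $v_n$ tends to $+\infty$ at both ends of $\R$, so
it has a minimum point. After a translation, $v_n$ is therefore centred. By \eqref{line},
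Lemma~\ref{l:centred} applies with $R_n=n$ and gives $f\in\PP$ such that
\[
F(f,(-T,T))\le\liminf_{n\to\infty}F(v_n,(-T,T))\le\lim_{n\to\infty}F(v_n,\R)=\mk\qquad\text{for all }T>0.
\]
Hence $f$ is a minimizer, and $\mk\ge\theta\,G(f,\R)>0$ because $f$ is not constant.

We have $|f-\sgn|=\rho(f)$ for large $|t|$. So $f-\sgn$ belongs to $L^2(\R)$, as do $f'$ and $f''$. Fix a smooth
$\chi\colon\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,+\infty)$, and set
\[
f_T(t):=\sgn t+\chi(|t|-T)\,\big(f(t)-\sgn t\big).
\]
Then $f_T=f$ on $[1-T,T-1]$, and the first two properties in \eqref{cutoff} hold. On the two unit intervals where
$T-1<|t|<T$, the $W^{2,2}$ norm and the supremum norm of $f-\sgn$ tend to $0$ as $T\to+\infty$, and hence so do
those of $f_T-\sgn$. Since $W$ is continuous and $W(\pm1)=0$, the energy of $f_T$ on these intervals tends to
$0$. Therefore $F(f_T,\R)=F(f,(1-T,T-1))+o(1)\to\mk$.
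\end{proof}

\section{$\Gamma$-convergence}

We can now prove the main theorem of \cite{CSZ}.

\begin{theorem}\label{t:main}
Let $k_0$ be any constant for which \eqref{interp} holds, and let $0<k<k_0$. Then, as $\e\to0$, the functionals
$F^k_\e$ $\Gamma(L^1)$-converge to the functional $F^k_0$ in \eqref{limit}.
\end{theorem}

\begin{proof}
Given $u\in BV(I;\{\pm1\})$, we write $S(u)=\{s_1,\dots,s_N\}$ and choose $\delta>0$ so that the intervals
$J_i:=[s_i-2\delta,s_i+2\delta]$ are pairwise disjoint and contained in $I$. On $J_i$ we have
$u(x)=\sigma_i\sgn(x-s_i)$ with $\sigma_i\in\{\pm1\}$.

\medskip
\noindent\textit{Part I: $\Gamma$-liminf.}
Let $\e_n\to0$ and $u_n\to u$ in $L^1(I)$. Passing to a subsequence, we may assume that the energies $F^k_{\e_n}(u_n)$
are bounded and converge. Then $u\in BV(I;\{\pm1\})$ by Proposition~\ref{p:compact}, and $G_{\e_n}(u_n,I)$ is
bounded by \eqref{lower}.

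For each $i$, let $x_{n,i}$ be a minimum point on $J_i$ of
\[
U_{n,i}(x):=\sigma_i\int_{s_i}^xu_n(y)\,dy .
\]
These functions converge to $|x-s_i|$ uniformly on $J_i$, so $x_{n,i}\to s_i$. For large $n$ we can thus define
\[
v_{n,i}(t):=u_n(x_{n,i}+\sigma_i\e_nt),\qquad|t|<\delta/\e_n,
\]
and $v_{n,i}$ is centred, because
\[
\e_n\int_0^tv_{n,i}(\tau)\,d\tau=U_{n,i}(x_{n,i}+\sigma_i\e_nt)-U_{n,i}(x_{n,i})\ge0 .
\]
In view of \eqref{scaling}, Lemma~\ref{l:centred} applies. It gives profiles $f^1,\dots,f^N\in\PP$ for which
\eqref{lsc} holds along a common subsequence.

Fix $T>0$ and remove from $I$ the $N$ intervals $[x_{n,i}-T\e_n,x_{n,i}+T\e_n]$. For large $n$, what remains
consists of $N+1$ intervals longer than $L\e_n$, and on each of them the energy is nonnegative by \eqref{lower}.
Hence
\[
\lim_{n\to\infty}F^k_{\e_n}(u_n)\ge\sum_{i=1}^N\liminf_{n\to\infty}F(v_{n,i},(-T,T))
\ge\sum_{i=1}^NF(f^i,(-T,T)).
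\]
As $T\to+\infty$, the right-hand side tends to $\sum_iF(f^i,\R)\ge N\,\mk$.

\medskip
\noindent\textit{Part II: $\Gamma$-limsup.}
It suffices to consider $u\in BV(I;\{\pm1\})$. With $f$ and $f_T$ as in Proposition~\ref{p:profile}, for
$\e<\delta$ we set
\[
u_\e(x):=\begin{cases}
f_{\delta/\e}\big(\sigma_i(x-s_i)/\e\big)&\text{if }x\in J_i,\ i=1,\dots,N,\\
u(x)&\text{elsewhere in }I.
\end{cases}
\]
The two expressions agree where $\delta\le|x-s_i|\le2\delta$, so $u_\e\in W^{2,2}(I)$. By \eqref{scaling} and
\eqref{cutoff},
\[
\|u_\e-u\|_{L^2(I)}^2\le N\e\,\|f-\sgn\|_{L^2(\R)}^2\to0,\qquad
F^k_\e(u_\e)=N\,F(f_{\delta/\e},\R)\to N\,\mk .\qedhere
\]
\end{proof}

\end{document}
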